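\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\gr}{GR}
\DeclareMathOperator{\crec}{CR}
\DeclareMathOperator{\scr}{SCR}
\newcommand{\diag}{\Delta_X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\theoremstyle{plain} \newtheorem{thm}{Theorem}[section]
\theoremstyle{definition} \newtheorem{defn}[thm]{Definition}
\theoremstyle{remark} \newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Generalized Recurrence for Powers by a Change of Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wiseman proved that a continuous map $f$ of a compact metric space has the same generalized recurrent set as each of its powers $f^k$. We deduce this from the definition by one application of the triangle inequality, using the Bowen metric. We also give short, self-contained proofs of his metric-free description of the generalized recurrent set, and of his theorem on maps for which this set is smaller than the chain recurrent set.
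\end{abstract}

\maketitle

\section{Introduction}

The generalized recurrent set $\gr(f)$ goes back to Auslander's work on flows \cite{Aus}; the theory for maps is developed in \cite{A,AA}. By a theorem of Fathi and Pageault \cite{FP}, it consists of the points that are strong chain recurrent, in the sense of Easton \cite{E}, for every compatible metric. (See \cite{BSW} for a recent survey.) Taking this as the definition, Wiseman \cite{W} showed that $\gr(f^k)=\gr(f)$ for all $k\ge1$. He first replaces strong chains by chains controlled by a sequence of neighborhoods of the diagonal, a step that rests on the theory of Lyapunov functions in \cite{AA,FP}. He then refines and reindexes the neighborhoods to pass from $f$ to $f^k$.

We show that neither step is needed. Strong chain recurrence for a fixed metric need not pass from $f$ to $f^k$. But a point of $\gr(f)$ is strong chain recurrent for every metric, so we may choose one that already accounts for the growth of an error over $k$ steps. The Bowen metric does this, and the resulting proof uses no earlier theorem, and not even compactness.

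The description by neighborhoods is of interest in its own right, and Akin and Wiseman \cite{AW} have since developed such descriptions for uniform spaces. We prove it separately, using neither Lyapunov functions nor a metrization lemma.

Section~\ref{sect:defns} fixes notation. Section~\ref{sect:powers} contains the whole proof of the main theorem, $\gr(f^k)=\gr(f)$. In Section~\ref{sect:top} we prove the metric-free description of $\gr(f)$, and in Section~\ref{sect:relation} we prove that if $\gr(f)$ differs from the chain recurrent set, then some factor of $f$ has an arc of fixed points. The three theorems are Wiseman's (the last in a slightly sharper form), and only the proofs are offered as new. We do not consider the results of \cite{W} on the Ma\~n\'e set.

\section{Definitions}\label{sect:defns}

We work with a compact metrizable space $X$ and a continuous map $f:X\to X$. A metric is \emph{compatible} if it induces the topology of $X$.

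\begin{defn}
A \emph{chain} of length $n\ge1$ from $y$ to $z$ is a sequence $(x_0,\dots,x_n)$ in $X$ with $x_0=y$ and $x_n=z$. Its \emph{jumps} (for $f$) are the pairs $(f(x_{i-1}),x_i)$, $1\le i\le n$. It is an \emph{$(\ep,f,d)$-chain} if $d(f(x_{i-1}),x_i)\le\ep$ for each $i$, and a \emph{strong $(\ep,f,d)$-chain} if
\[
\sum_{i=1}^n d(f(x_{i-1}),x_i)\le\ep .
\]
\end{defn}

\begin{defn}
Let $d$ be a compatible metric. The \emph{chain recurrent set} $\crec(f)$ consists of the points $x$ that admit an $(\ep,f,d)$-chain from $x$ to $x$ for every $\ep>0$; by uniform continuity it does not depend on $d$. Requiring strong chains instead gives the \emph{strong chain recurrent set} $\scr_d(f)$. The \emph{generalized recurrent set} is
\[
\gr(f)=\bigcap_d\scr_d(f),
\]
where $d$ runs over the compatible metrics.
\end{defn}

\section{Generalized recurrence for $f^k$}\label{sect:powers}

For ordinary chain recurrence, one passes from $f$ to $f^k$ by running around a closed chain $k$ times and keeping every $k$th point (see, for example, \cite[Prop.~24]{RW}). For strong chains this can fail, because $f$ may magnify small errors by an unbounded factor, and indeed $\scr_d(f^k)$ can be smaller than $\scr_d(f)$ (\cite[Ex.~3.4]{Y}, \cite[\S5]{W}). We repair the classical argument by measuring the original chain in the metric that Bowen \cite{B} used to define entropy.

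\begin{thm}[{\cite[Thm.~5.1]{W}}]\label{thm:power}
$\gr(f^k)=\gr(f)$ for every $k\ge1$.
\end{thm}

\begin{proof}
Given a compatible metric $d$, set
\[
d_k(u,v)=\max_{0\le j<k}d(f^j(u),f^j(v)).
\]
This metric is compatible, since $d_k\ge d$ and $f$ is continuous. We show that
\begin{equation}\label{eq:sandwich}
\scr_{d_k}(f)\subset\scr_d(f^k)\subset\scr_d(f).
\end{equation}
Then $\gr(f)\subset\scr_d(f^k)\subset\scr_d(f)$ for every $d$, and intersecting over $d$ gives the theorem.

For any points $x_0,\dots,x_k$, the triangle inequality along the sequence $f^k(x_0)$, $f^{k-1}(x_1),\dots,f(x_{k-1}),x_k$ gives
\begin{equation}\label{eq:block}
d(f^k(x_0),x_k)\le\sum_{i=1}^k d\bigl(f^{k-i}(f(x_{i-1})),f^{k-i}(x_i)\bigr)
\le\sum_{i=1}^k d_k(f(x_{i-1}),x_i).
\end{equation}
Let $x\in\scr_{d_k}(f)$ and $\ep>0$. Run $k$ times around a strong $(\ep/k,f,d_k)$-chain from $x$ to $x$, obtaining a strong $(\ep,f,d_k)$-chain $(x_0,\dots,x_{kn})$. Summing \eqref{eq:block} over its $n$ consecutive blocks of length $k$ shows that $(x_0,x_k,\dots,x_{kn})$ is a strong $(\ep,f^k,d)$-chain from $x$ to $x$. This is the first inclusion.

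For the second, take a strong $(\ep,f^k,d)$-chain and insert $f(u),\dots,f^{k-1}(u)$ after each of its points $u$ but the last. This adds no error, so the result is a strong $(\ep,f,d)$-chain with the same endpoints.
\end{proof}

\begin{remark}\label{rem:cr}
The proof applies unchanged to a continuous map of any metrizable space, with $\gr$ defined as above. Applied to ordinary chains, \eqref{eq:block} gives the familiar inclusion $\crec(f)\subset\crec(f^k)$. If $f$ is Lipschitz for $d$, then $d_k$ is at most a constant times $d$, and \eqref{eq:sandwich} gives $\scr_d(f^k)=\scr_d(f)$. (To the best of our recollection, this Lipschitz case appears in \cite{Y}.)
\end{remark}

\begin{remark}
The theorem is just as quick from the older definition \cite{A,AA}. There $x\in\gr(f)$ means that $\theta(f(x))=\theta(x)$ for every \emph{Lyapunov function} for $f$, that is, every continuous $\theta:X\to\R$ with $\theta\circ f\le\theta$. If $\theta$ is a Lyapunov function for $f^k$, the standard orbit sum $\Theta=\sum_{j=0}^{k-1}\theta\circ f^j$ satisfies
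\[
\Theta\circ f-\Theta=\theta\circ f^k-\theta .
\]
So $\Theta$ is a Lyapunov function for $f$, and $\gr(f)\subset\gr(f^k)$. Conversely, a Lyapunov function $\theta$ for $f$ satisfies $\theta\circ f^k\le\theta\circ f\le\theta$, so $\gr(f^k)\subset\gr(f)$.
\end{remark}

\section{A topological description of $\gr(f)$}\label{sect:top}

We recall the barrier function of \cite{FP} and the topological chains of \cite{W}. Let $L_d(y,z)$ be the infimum of $\sum_i d(f(x_{i-1}),x_i)$ over all chains from $y$ to $z$. Clearly $L_d(y,f(y))=0$. Concatenating chains, and moving the endpoints of a chain, we get
\begin{equation}\label{eq:L}
\begin{gathered}
L_d(y,w)\le L_d(y,z)+L_d(z,w),\\
|L_d(y,z)-L_d(y',z')|\le d(f(y),f(y'))+d(z,z').
\end{gathered}
\end{equation}
In particular, $L_d$ is continuous.

\begin{defn}
Let $\Sigma=\{\cN_i\}_{i\ge1}$ be a sequence of neighborhoods of the diagonal $\diag$ in $X\times X$. A chain $(x_0,\dots,x_n)$ is a \emph{$\Sigma$-chain} if there are distinct indices $\sigma(1),\dots,\sigma(n)$ with $(f(x_{j-1}),x_j)\in\cN_{\sigma(j)}$ for each $j$.
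\end{defn}

\begin{defn}
Let $\cG f$ be the smallest closed transitive relation on $X$ that contains the graph of $f$. Let $\cA$ be the set of pairs $(y,z)$ with $L_d(y,z)=0$ for every compatible $d$. Let $\cC$ be the set of pairs $(y,z)$ such that every $\Sigma$ admits a $\Sigma$-chain from $y$ to $z$.
\end{defn}

In \cite{W} the cycle $\cG f\subset\cC\subset\cA\subset\cG f$ is closed by quoting the existence of Lyapunov functions that separate points. We go around the cycle in the opposite direction. Two ideas are borrowed. The first is to order the jumps by size; as we recall, it is used in \cite[\S5]{AW} together with the metrization lemma, which we replace by an explicit formula. The second is to cut a product of neighborhoods at its coarsest factor, a standard device for topological groups and uniform spaces. We apply it to neighborhoods of a closed preorder, as in Nachbin's theory of compact ordered spaces \cite{N}.

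\begin{thm}[{\cite[Thm.~4.4 and its proof]{W}}]\label{thm:top}
$\cG f=\cA=\cC$. In particular, $x\in\gr(f)$ exactly when every sequence $\Sigma$ of neighborhoods of $\diag$ admits a $\Sigma$-chain from $x$ to $x$.
\end{thm}

\begin{proof}
The relation $\cA$ contains the graph of $f$, and it is closed and transitive by \eqref{eq:L}. So $\cG f\subset\cA$.

Next we prove $\cA\subset\cC$. Let $(y,z)\in\cA$ and $\Sigma=\{\cN_i\}_{i\ge1}$ be given, and fix a compatible metric $d$. By compactness there are $\delta_i>0$ such that $d(u,v)<\delta_i$ implies $(u,v)\in\cN_i$. Set
\[
\rho(u,v)=\sup_{i\ge1}\ \frac1i\min\Bigl\{1,\frac{d(u,v)}{\delta_i}\Bigr\}.
\]
The $i$th term is a compatible metric bounded by $1/i$, so $\rho$ is a compatible metric. Moreover, $\rho(u,v)<1/i$ implies $(u,v)\in\cN_i$. Take a chain from $y$ to $z$ whose jumps have total $\rho$-size less than $1$, and list the jumps from largest to smallest, breaking ties arbitrarily. The $i$th jump in the list has size less than $1/i$, so it lies in $\cN_i$. Thus the chain is a $\Sigma$-chain.

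It remains to prove $\cC\subset\cG f$. We write composition of relations as a product, read from left to right. The relation $\cP=\cG f\cup\diag$ is closed, reflexive and transitive.

Every open set $\cU\supset\cP$ contains $\cV^3$ for some open set $\cV\supset\cP$. Otherwise, for each $m$ there would be points with $(a_m,b_m)$, $(b_m,c_m)$, $(c_m,e_m)$ within $1/m$ of $\cP$ and $(a_m,e_m)\notin\cU$. A convergent subsequence would then give a pair in $\cP^3=\cP$ lying outside $\cU$.

Suppose that $(y,z)\notin\cG f$. Then $(f(y),z)\notin\cP$, because $\cG f$ is transitive and contains $(y,f(y))$. Let $\cU_0$ be the complement in $X\times X$ of the single pair $(f(y),z)$, and choose open sets $\cU_i\supset\cP$ with $\cU_i^3\subset\cU_{i-1}$ for $i\ge1$. These are decreasing neighborhoods of $\diag$. We claim that
\begin{equation}\label{eq:cut}
\cP\,\cU_{i_1}\cP\,\cU_{i_2}\cdots\cP\,\cU_{i_n}\cP\subset\cU_m
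\quad\text{if $i_1,\dots,i_n$ are distinct and exceed $m\ge0$.}
\end{equation}
We use induction on $n$, for all $m$ at once. For $n=0$ the claim is $\cP\subset\cU_m$. For $n\ge1$, let $j$ be the least of the indices. The products to the left and to the right of the factor $\cU_j$ are shorter products of the same form, with indices exceeding $j$, so both lie in $\cU_j$. The whole product therefore lies in $\cU_j^3\subset\cU_{j-1}\subset\cU_m$.

Let $\Sigma=\{\cU_i\}_{i\ge1}$. If $(x_0,\dots,x_n)$ were a $\Sigma$-chain from $y$ to $z$, the steps of the sequence
\[
f(x_0),\ x_1,\ f(x_1),\ x_2,\ \dots,\ f(x_{n-1}),\ x_n
\]
would lie in $\cU_{\sigma(1)},\cP,\cU_{\sigma(2)},\dots,\cP,\cU_{\sigma(n)}$, in that order. Since $\cP$ is reflexive, \eqref{eq:cut} would give $(f(y),z)\in\cU_0$, which is false. Hence $(y,z)\notin\cC$.
\end{proof}

\section{Comparison with the chain recurrent set}\label{sect:relation}

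Wiseman \cite[Thm.~6.11]{W} showed that if $\gr(f)\ne\crec(f)$, then a factor of $f$ has uncountably many fixed points. His proof uses a Lyapunov function from \cite{FP} that is strictly decreasing at every point outside $\gr(f)$. A single barrier function is enough.

\begin{thm}
If $\gr(f)\ne\crec(f)$, then $f$ factors onto a continuous map of a compact metrizable space with an arc of fixed points.
\end{thm}

\begin{proof}
Since $\gr(f)\subset\crec(f)$, there are a point $x\in\crec(f)$ and a compatible metric $d$ with $L_d(x,x)>0$. By \eqref{eq:L}, the function $\theta=L_d(x,\cdot)$ is continuous and $\theta\circ f\le\theta$. Also $\theta(f^k(x))=0<\theta(x)$ for all $k\ge1$. Let $K$ be the closed set of points along whose forward orbit $\theta$ is constant.

We claim that $\theta(K)$ contains every $t\in(0,\theta(x))$. Put $A=\{\theta\le t\}$. The compact sets $E_k=\{y\in A:\theta(f^k(y))=t\}$, $k\ge1$, decrease with $k$. If some $E_k$ were empty, $f^k$ would map the compact set $A\cup\{x\}$ into the open subset $\{\theta<t\}$ of $A$. For small $\ep$, every $(\ep,f^k,d)$-chain starting at $x$ would then enter $A$ and stay there. This is impossible, since $x\notin A$ and $x\in\crec(f^k)$ by Remark~\ref{rem:cr}. So there is a point $y\in\bigcap_kE_k$, and it satisfies $y\in K$ and $\theta(y)=t$.

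Now identify two points of $K$ whenever $\theta$ takes the same value on them, and make no other identifications. This is a closed equivalence relation on $X$, so the quotient is compact and metrizable. Each $y\in K$ is identified with $f(y)$, so $f$ descends to the quotient and fixes the image of $K$ pointwise. Finally, $\theta$ induces a continuous bijection from that compact image onto $\theta(K)$. This is a homeomorphism, and $\theta(K)$ contains an interval.
\end{proof}

\end{document}
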